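\documentclass{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Spatiotemporal Chaos Without a Thermodynamic Limit:\\
The Dependence of Dimension on the Arithmetic of Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large homogeneous chaotic system is expected to have a fractal
dimension proportional to its volume. We prove that this can fail for
square lattices of piecewise-linear maps with nearest-neighbor diffusive
coupling. In an exactly solvable deterministic example, every finite
lattice has a mixing natural measure, whose information and Lyapunov
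dimensions agree. Apart from a fixed contribution of a driving variable,
the dimension per site is $1$ on lattices of side $2^m$, $5/9$ on
lattices of side $3\cdot2^m$, and $17/25$ on lattices of side
$5\cdot2^m$. These lattices have exactly the same local space-time
statistics. The dimension correlation length $\xi_\delta$ is therefore
not determined by the two-point function, by the mutual information, or
by all local correlations together. The same Lyapunov dimensions occur
on open sets of initial conditions for a single continuous map per site.
For the Miller--Huse map itself, with arbitrarily rare sign flips,
extensivity holds at couplings $g<1/8$, fails at $g=1/8$, and fails on a
residual subset of an adjoining interval.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Must a chaotic medium that is twice as big have twice as many active
degrees of freedom? If two large samples cannot be told apart by any
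local measurement, do they at least have the same number of them per
unit volume? Both questions are usually answered in the affirmative.
Ruelle \cite{Ruelle} proposed that the distribution of Lyapunov
exponents has a large-volume limit, Manneville \cite{Manneville} found
such a limit numerically, and Cross and Hohenberg \cite{CH} took the
resulting law $D\propto V$ between dimension and volume as the mark of
spatiotemporal chaos. In $d$ space dimensions this law defines a density
$\delta=\lim D/V$ and a length $\xi_\delta=\delta^{-1/d}$.

Greenside's review \cite{Greenside} draws two main conclusions. The
first is that large, homogeneous, nontransient chaotic systems are
extensive in this sense. The second is that $\xi_\delta$ is independent
of the two-point and mutual-information correlation lengths. The
evidence is numerical, and comes chiefly from a study \cite{OEG} of the
coupled map lattice of Miller and Huse \cite{MH}. The review leaves open
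whether $\xi_\delta$ can be obtained from local information, and where
transients that are exponentially long in the system size \cite{CK} come
from.

Later simulations have supported extensivity and examined small
deviations from it \cite{TG,FE,KP}. On the rigorous side, Sinai
\cite{Sinai} obtained a thermodynamic limit for a suitably defined
Lyapunov spectrum, Collet and Eckmann \cite{CE} proved extensivity of
the $\varepsilon$-entropy of the complex Ginzburg--Landau attractor, and
Bowen, Hayes and Lin \cite{BHL} proved an ergodic theorem that supplies
a Lyapunov distribution directly in infinite volume. These results do
not settle what happens when the long-time limit is taken first, as the
definition of $\delta$ requires. Departures from extensivity have been
reported for global coupling \cite{Takeuchi}, and a failure of finite
approximation was recently found for Fuglede--Kadison determinants
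\cite{Kammeyer}. We know of no earlier published proof that $D/V$ can
fail to converge for a diffusively coupled lattice.

We show here that the first conclusion is false in general, within the
family of models that was used to support it. We also prove a much
stronger form of the second. There are four results.
\begin{enumerate}
\item For steep maps with sign flips, we calculate the Lyapunov
dimension exactly. The dimension per site has infinitely many limit
points (Theorem~\ref{thm:lyap}).
\item In a solvable case this number is the true dimension of a mixing
natural measure. Lattices with different values of $\xi_\delta$ then
have identical local statistics (Theorem~\ref{thm:measure}).
\item The failure persists, on open sets of initial conditions, when the
flips are removed (Theorem~\ref{thm:noflip}).
\item It also occurs for the Miller--Huse map with arbitrarily rare
flips, including at couplings where every Jacobian is invertible
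(Theorem~\ref{thm:MH}).
\end{enumerate}

The mechanism is that changes in the sign of the local slope can amplify
a few null modes of the coupling into a null space of extensive
dimension. Its ingredients are classical. One is Graeffe's root-squaring
process \cite{Householder}, which we implement by nested sign changes
like those used in dynamical decoupling \cite{KL}. The other is
reduction modulo two, which explains the special role of powers of two
in additive cellular automata \cite{MOW} and Ducci sequences
\cite{Breuer}. What is new is their combination into an exact formula
for the dimension of a chaotic system.

Section~\ref{model} defines the lattice. Section~\ref{rank} finds how
much rank its tangent dynamics can lose, and Section~\ref{lengths} turns
this into statements about dimensions and correlation lengths.
Section~\ref{closer} treats the two models closest to that of Miller and
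Huse. Section~\ref{conclusions} describes the limits of the results and
lists some open questions.

\section{A Coupled Map Lattice and Its Dimension}
\label{model}

Consider a periodic $L\times L$ lattice with $N=L^2$ sites. Throughout,
we write
\[
  L=2^m q,\qquad q \text{ odd}.
\]
Let $X_1,X_2$ be the two unit shifts. For $0\le g\le1/4$, the diffusive
coupling is the symmetric stochastic matrix
\[
  A=(1-4g)I+g\,(X_1+X_1^{-1}+X_2+X_2^{-1}).
\]
Its eigenvalues are $1-g\kappa(k)$, where
$\kappa(k)=4-2\cos k_1-2\cos k_2\in[0,8]$ and $k\in(2\pi/L)\Z^2$. In
particular $\|A\|\le1$.

Let $Z$ be the zigzag function with $Z(v)=v$ on $[-1,1]$ and
$Z(v+2)=-Z(v)$. At its corners, $Z'$ means the right derivative. The
local map $\phi_s(y)=Z(sy)$ is odd and continuous, maps $[-1,1]$ to
itself, and has slope $\pm s$. The dynamics on $[-1,1]^N$ is
\begin{equation}
  w^t=E_t\,\phi_s(y^t),\qquad y^{t+1}=A\,w^t. \label{eq:cml}
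\end{equation}
Here $\phi_s$ acts site by site, and $E_t$ is a \emph{sign matrix}, that
is, a diagonal matrix with entries $\pm1$. The Miller--Huse model is the
case $s=3$, $E_t=I$.

The matrices $E_t$ flip each site with frequency $p\in[0,1/2]$. For
$p=0$ we set $E_t=I$. For $p>0$ the flips are generated
deterministically. Each site carries a second variable $\theta\in[0,1)$,
which is mapped to $\theta/p$ if $\theta<p$ and to $(\theta-p)/(1-p)$
otherwise, and the site is flipped when $\theta<p$. If $\theta^0$ is
uniformly distributed, the flips are independent with probability $p$.
``Almost surely'' will mean for any given $y^0$ and almost every
$\theta^0$.

The tangent map is
\begin{equation}
  M_t=\frac{\partial y^t}{\partial y^0}=s^t\,AS_{t-1}\cdots AS_0,
  \qquad S_t=E_t\operatorname{diag}\bigl(Z'(sy^t_x)\bigr).
  \label{eq:tangent}
\end{equation}
Given $y^0$ and the flips before time $t$, the entries of the sign
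matrix $S_t$ are independent, and each takes either value with
probability at least $p$.

The sum of the first $j$ Lyapunov exponents is
$\Sigma_j=\limsup_{t} t^{-1}\log\|{\wedge^j}M_t\|$, with $\Sigma_0=0$.
If $K$ is the largest index with $\Sigma_K\ge0$, the Kaplan--Yorke
formula defines the Lyapunov dimension
\[
  D=K+\frac{\Sigma_K}{\Sigma_K-\Sigma_{K+1}}.
\]
The fraction is zero if $K=N$ or $\Sigma_{K+1}=-\infty$. Thus $D$ refers
to the variables $y$. The variables $\theta$, when present, add $N$
equal positive exponents.

Call a product $AS_{T-1}\cdots AS_0$ with $T\ge1$ and arbitrary sign
matrices a \emph{word}, and let $r(L)$ be the smallest rank of a word.
If $p>0$, a given word of length $T$ appears in each successive block of
$T$ steps with conditional probability at least $p^{NT}$. It therefore
appears eventually, and so
\begin{equation}
  \rank M_t=r(L)\quad\text{for all large $t$, almost surely.}
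  \label{eq:minrank}
\end{equation}

\section{The Rank of the Tangent Dynamics}
\label{rank}

The matrix $A$ has at most $2L$ null modes, since each $k_1$ admits at
most two values of $k_2$. One might guess from this that $r(L)/N\to1$.
We now give upper and lower bounds on $r(L)$ that show otherwise. We
write $U_j$ for the group of $j$th roots of unity.

\subsection{Loss of Rank Arising From Root Squaring}

\begin{lemma}\label{lem:graeffe}
There are $T=4^m$ sign matrices, each of period $2^m$ in both lattice
directions, such that for every Laurent polynomial $P=P(X_1,X_2)$,
\begin{equation}
  PS_{T-1}\cdots PS_0=\prod_{\zeta,\eta\in U_{2^m}}P(\zeta X_1,\eta X_2).
  \label{eq:graeffe}
\end{equation}
This matrix has rank $4^m(q^2-\nu)$, where $\nu$ is the number of cosets
of $U_{2^m}^2$ in $U_L^2$ that contain a zero of $P$. If $q=1$, it
equals $(\det P)I$.
\end{lemma}

\begin{proof}
Let $P_{a,b}$ be the product of $P(\zeta X_1,\eta X_2)$ over
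$\zeta\in U_{2^a}$ and $\eta\in U_{2^b}$. It is unchanged when $X_1$ is
multiplied by an element of $U_{2^a}$, so it involves $X_1$ only through
$X_1^{2^a}$. For $a<m$, let $R$ be the sign matrix with entries
$(-1)^{\lfloor x_1/2^a\rfloor}$. It is well defined on the lattice,
commutes with $X_2$, and satisfies $RX_1^{2^a}R=-X_1^{2^a}$. Hence
$RP_{a,b}R=P_{a,b}(e^{i\pi/2^a}X_1,X_2)$, which gives
\[
  P_{a+1,b}=(P_{a,b}R)(P_{a,b}R).
\]
If $P_{a,b}$ has the form $PS\cdots PS$, then so does $P_{a,b}R$, since
$R$ can be absorbed into the last sign matrix. So $P_{a+1,b}$ has this
form with twice as many factors. The index $b$ is raised in the same
way. Starting from $P_{0,0}=P$, we reach \eqref{eq:graeffe} after $2m$
doublings.

The right side of \eqref{eq:graeffe} is diagonal in the Fourier basis.
Its eigenvalue at $(\alpha,\beta)\in U_L^2$ is the product of the values
of $P$ on the coset of $(\alpha,\beta)$. There are $q^2$ cosets, each
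with $4^m$ elements, and the remaining claims follow.
\end{proof}

One zero of the coupling thus removes a whole coset, which is a fraction
$1/q^2$ of all modes however large $m$ is.

\subsection{Protection of Rank Arising From Parity}

Now let $g=1/n$ with $n=4$ or $5$. Then $B=nA$ is the integer matrix
\[
  B=(n-4)I+X_1+X_1^{-1}+X_2+X_2^{-1}.
\]
A bar will denote reduction modulo two. Let $\bar\nu$ be the number of
zeros $(\alpha,\beta)$ of the polynomial $\bar B$ with
$\alpha^q=\beta^q=1$, in an algebraic closure of $\mathbb F_2$. The
sites fall into $4^m$ \emph{residue classes} modulo $2^m$, and the
shifts $X_i^{2^m}$ make each class into a $q\times q$ periodic lattice.

\begin{lemma}\label{lem:parity}
Every product $BS_{t-1}\cdots BS_0$ is congruent to $B^t$ modulo two. A
null vector of $\bar B^t$ restricts, on each residue class, to a null
vector of the matrix $\bar B$ of the $q\times q$ lattice. Moreover,
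\begin{equation}
  4^m(q^2-\bar\nu)\le r(L)\le 4^m(q^2-\nu), \label{eq:bounds}
\end{equation}
where $\nu$ is the count of Lemma~\ref{lem:graeffe} for $P=B$.
\end{lemma}

\begin{proof}
Sign matrices are congruent to $I$, which proves the first claim. In
characteristic two, $\bar B^{2^m}=\bar B(X_1^{2^m},X_2^{2^m})$. This is
a direct sum of $4^m$ copies of the matrix $\bar B$ of the $q\times q$
lattice. Because $q$ is odd, that matrix is diagonalizable over the
algebraic closure, with eigenvalues $\bar B(\alpha,\beta)$. All powers
of $\bar B^{2^m}$ therefore have the same null space. It has dimension
$4^m\bar\nu$ and contains the null space of every $\bar B^t$.

The real rank of an integer matrix is at least its rank modulo two,
which gives the lower bound. The upper bound is Lemma~\ref{lem:graeffe}.
\end{proof}

\subsection{A Comparison of the Two Bounds}

The bounds \eqref{eq:bounds} often coincide.\footnote{For $n=5$,
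$\bar\nu$ is the nullity of the ``Lights Out'' matrix on a torus, a
well-studied quantity \cite{Zaidenberg}. We derive the few values that
we need.}

\begin{lemma}\label{lem:values}
For $g=1/5$,
\begin{equation}
  \frac{r(L)}{N}=
  \begin{cases}
    1, & L=2^m,\\
    1-4/9^{a}, & L=2^m3^a,\quad m,a\ge1,\\
    17/25, & L=5\cdot2^m.
  \end{cases}
  \label{eq:fifth}
\end{equation}
For $g=1/4$,
\begin{equation}
  r(L)=
  \begin{cases}
    L^2, & L \text{ odd},\\
    (L-2^m)^2, & L \text{ even}.
  \end{cases}
  \label{eq:quarter}
\end{equation}
In all these cases the word of Lemma~\ref{lem:graeffe} has rank $r(L)$.
\end{lemma}

\begin{proof}
Let $n=5$. If $q=1$, then $\bar B(1,1)=1$, so $\bar\nu=0$ and $\det B$
is odd.

For other $q$, cancel equal pairs among the five terms of
$1+\alpha+\alpha^{-1}+\beta+\beta^{-1}$ in characteristic two. This
leaves a set of $1$, $3$ or $5$ distinct $q$th roots of unity.

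Suppose that $q=3^a$. Since $2$ is a primitive root modulo $3^a$, the
cyclotomic polynomial $1+x^{q/3}+x^{2q/3}$ is irreducible over
$\mathbb F_2$. A set of $q$th roots therefore sums to zero only if it is
a union of cosets of the cube roots of unity, so our set must have three
elements. It has one element if $\alpha=\beta^{\pm1}$. Otherwise it has
five, unless $\alpha$ or $\beta$ equals $1$. Thus one of $\alpha,\beta$
is $1$ and the other is a primitive cube root, and $\bar\nu=4$. Over the
complex numbers, $B$ vanishes at $(e^{\pm i\pi/3},-1)$ and
$(-1,e^{\pm i\pi/3})$. For $m\ge1$ these points lie in four different
cosets in $U_L^2$, so $\nu\ge4$.

Suppose that $q=5$. The polynomial $1+x+\dots+x^4$ is irreducible over
$\mathbb F_2$, so the five terms sum to zero exactly when they are
distinct. This means $\alpha\ne1$ and $\beta=\alpha^{\pm2}$, so
$\bar\nu=8$. The same conditions give eight complex zeros in different
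cosets, so $\nu\ge8$.

For $n=4$ we use the factorization
$B=X_1^{-1}(1+X_1X_2)(1+X_1X_2^{-1})$. If $L$ is odd, then
$-1\notin U_L$ and $B$ is invertible. In characteristic two the zeros
are the $2q-1$ pairs with $\alpha=\beta^{\pm1}$. If $L$ is even, each
such complex pair in $U_q^2$ has the zero $(-\alpha,\beta)$ in its
coset. Hence $\nu\ge2q-1=\bar\nu$, and \eqref{eq:bounds} gives
$r(L)=4^m(q-1)^2$.
\end{proof}

\section{Dimensions and Length Scales of a Solvable Lattice}
\label{lengths}

\subsection{The Lyapunov Dimension}

\begin{theorem}\label{thm:lyap}
Let $g=1/n$ with $n=4$ or $5$, let $s>n$, and let $p>0$. Almost surely,
exactly $r(L)$ Lyapunov exponents are finite, their sum is at least
$r(L)\log(s/n)$, and $D=r(L)$. By \eqref{eq:fifth} and
\eqref{eq:quarter}, $D/N$ has infinitely many limit points as
$L\to\infty$.
\end{theorem}

\begin{proof}
Write $r=r(L)$. Along any orbit, $M_t$ is $(s/n)^t$ times an integer
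matrix of rank at least $r$. For each $j\le r$, that integer matrix has
a $j\times j$ minor of modulus at least one. Hence
\begin{equation}
  \Sigma_j\ge j\log(s/n),\qquad j\le r. \label{eq:sigma}
\end{equation}
By \eqref{eq:minrank}, $\Sigma_j=-\infty$ for $j>r$, so $D=r$.
\end{proof}

The effect is not peculiar to the Kaplan--Yorke formula. At $g=1/5$, the
sum $\max_j\Sigma_j$ of the positive exponents is at least $N\log(s/5)$
for $L=2^m$. It is at most $\frac59N\log s$ for $L=3\cdot2^m$, $m\ge1$.
For $s\ge40$ the first number exceeds the second, so this sum has no
limit per site either.

\subsection{The Natural Measure}

Is $r(L)$ the dimension of anything that a typical orbit sees? For fair
flips we can answer this by constructing the natural measure.

\begin{theorem}\label{thm:measure}
Let $g=1/n$ with $n=4$ or $5$, let $p=1/2$, and let $s=cn$ with an
integer $c\ge2$.
\begin{enumerate}
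\item[(a)] For every $L$, the deterministic system $(\theta,y)$ has a
mixing invariant measure $\mu_L$ that gives the time averages of
continuous functions for Lebesgue-almost every initial condition. Its
pointwise, Hausdorff, information and Lyapunov dimensions all equal
$N+r(L)$.
\item[(b)] In this stationary state, if $A$ is invertible, the variables
$w^t_x$ at a fixed time are independent and uniform on $[-1,1]$. If
$q\ge3$, the same is true on any set of sites that contains at most two
sites from each residue class modulo $2^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $r=r(L)$.

\emph{Reduction to a torus.} The zigzag satisfies
$Z(v)\equiv Z'(v)\,v \pmod 2$, and $sy^t=cBw^{t-1}$. The variable
$z^t=w^t/2 \bmod 1$ in $(\R/\Z)^N$ therefore obeys
\begin{equation}
  z^t=c\,S_tB\,z^{t-1},\qquad\text{so}\qquad
  z^t=c^tW_tz^0,\quad W_t=S_tB\cdots S_1B. \label{eq:torus}
\end{equation}
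Since the flips are fair, $S_t$ is uniformly distributed given the past.
Thus $S_1,S_2,\dots$ are independent of each other and of $z^0$, and
$z^t$ is a Markov chain.

For a rational subspace $V\subset\R^N$, let $h_V$ be the Haar
probability measure on the subtorus that it defines. An integer matrix
$W$ carries $h_V$ to $h_{WV}$. Under $h_V$ each coordinate is either
uniform or identically zero, so $z$ determines $w$ almost surely.

\emph{The stationary law.} If $y^0$ is uniform, so is $z^0$, because $s$
is an integer. By \eqref{eq:torus}, and after relabeling the independent
signs in reverse order, the law of $z^t$ is the average of $h_{V_t}$,
where
\[
  V_t=\Ran(S_{-1}BS_{-2}B\cdots S_{-t}B).
\]
These subspaces decrease with $t$. A word of minimal rank occurs almost
surely, so they eventually equal a subspace $V_\infty$ of dimension $r$.
Let $\rho$ be the average of $h_{V_\infty}$. The law of $z^t$ differs
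from $\rho$ in total variation by at most $\Prob(V_t\ne V_\infty)$,
which tends to zero. In particular, $\rho$ is stationary.

Define $\mu_L$ by taking $\theta$ uniform and, independently, $y=Aw$
with $z$ distributed as $\rho$. Since $\theta^t$ is uniform and
independent of the earlier flips, $\mu_L$ is invariant. For the same
reason, the images of Lebesgue measure converge to it in total
variation.

\emph{Mixing.} Start the chain from $h_V$, where $V$ is distributed as
$V_\infty$ and is independent of the later signs. For $u,u'\in\Z^N$,
\begin{equation}
  \bigl\langle e^{2\pi i(u\cdot z^t+u'\cdot z^0)}\bigr\rangle
  =\Prob\bigl(c^tW_t^{\mathsf T}u+u'\perp V\bigr). \label{eq:mix}
\end{equation}
If $u'\not\perp V$, choose an integer vector $v\in V$ with
$u'\cdot v\ne0$. The event in \eqref{eq:mix} requires $c^t$ to divide
$u'\cdot v$, which fails for large $t$.

If $u'\perp V$, the event is $u\perp W_tV$. Now $W_tV$ is the range of a
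word, up to a sign matrix, so it has dimension at least $r$. It
therefore equals $\Ran W_t$ whenever $\rank W_t=r$, an event whose
probability tends to one. The subspace $\Ran W_t$ is independent of $V$
and distributed as $V_t$.

Hence \eqref{eq:mix} tends to
$\Prob(u\perp V_\infty)\Prob(u'\perp V_\infty)$, which is the product of
the two Fourier coefficients of $\rho$. Characters span a dense subspace
of $L^2(\rho)$, so all correlations of the stationary chain decay.

To pass to $(\theta,y)$, let $F$ and $G$ be bounded functions, with $F$
depending on $\theta$ only through the first $j$ flips. Such functions
$F$ are dense in $L^2(\mu_L)$. For $t>j$, the average
$\langle F(\theta^0,y^0)G(\theta^t,y^t)\rangle$ is unchanged if we
replace $G$ by its average over $\theta$ and then, by the Markov
property, $F$ by its conditional expectation given $z^{j-1}$. The result
is a correlation of the chain, so $\mu_L$ is mixing.

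By the ergodic theorem, the initial states with the correct time
averages form a set of full $\mu_L$-measure. This set equals its own
preimage. Convergence in total variation then shows that it has full
Lebesgue measure.

\emph{Dimension.} There are countably many possible subspaces
$V_\infty$. The matrix $A$ is injective on each of them, since otherwise
some word would have rank less than $r$. So $\mu_L=\sum_i\mu^{(i)}$,
where each $\mu^{(i)}$ is a multiple of the volume measure on a polytope
of dimension $N+r$.

By the differentiation theorem for measures \cite[Chapter~2]{Mattila},
the ratio of the $\mu^{(i)}$-mass to the $\mu_L$-mass of a shrinking
ball has a positive limit at $\mu^{(i)}$-almost every center. A ball of
radius $\varepsilon$ about a typical point thus has $\mu_L$-mass of
order $\varepsilon^{N+r}$. The pointwise dimension is therefore $N+r$
almost everywhere. By Young's theorem \cite{Young}, such a constant is
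also the Hausdorff and information dimension of the measure.

The Lyapunov spectrum consists of $N$ exponents equal to $\log2$ and
those of Theorem~\ref{thm:lyap}. The finite exponents number $N+r$ and
have positive sum, so the Lyapunov dimension is also $N+r$. This proves
(a).

\emph{Local statistics.} If $A$ is invertible, then $V_\infty=\R^N$ and
there is nothing to prove. Let $q\ge3$, let $Q$ be a set of sites as in
(b), and let $V=\Ran W_t$ for some choice of $t$ and of the signs. Under
$h_V$, the coordinates in $Q$ are independent and uniform unless some
nonzero $u\in\Z^N$ supported in $Q$ satisfies $W_t^{\mathsf T}u=0$.

Suppose that such a $u$ exists. After dividing by a power of two, we
have $\bar u\ne0$ and $\bar B^t\bar u=0$, since $B$ is symmetric. By
Lemma~\ref{lem:parity}, the matrix $\bar B$ of the $q\times q$ lattice
then has a null vector with one or two nonzero entries.

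The columns of this matrix are the indicators of the translates of a set
$\Pi$ of $n$ distinct points, namely $\pm e_1,\pm e_2$ and, if $n=5$,
the origin. No column is zero, so two columns must be equal, and $\Pi$
is invariant under a nonzero translation. The order of that translation
is odd and divides $n$. Hence $n=5$ and $\Pi$ is a subgroup of order
five. This is impossible, because $e_1$ and $e_2$ generate a group of
order $q^2\ge9$.
\end{proof}

\subsection{Can Correlations Determine $\xi_\delta$?}

Take $g=1/5$, $s=10$ and $p=1/2$, and compare the lattices of sides
$2^m$, $3\cdot2^m$ and $5\cdot2^m$. Apart from the one dimension per
site supplied by $\theta$, Theorem~\ref{thm:measure}(a) gives
\[
  \delta=1,\ \tfrac59,\ \tfrac{17}{25}
  \qquad\text{and}\qquad
  \xi_\delta=1,\ \tfrac{3}{\sqrt5},\ \tfrac{5}{\sqrt{17}}
\]
along the three sequences. At $g=1/4$ and $s=8$, we get
$\xi_\delta=q/(q-1)$ along the sides $2^mq$, for every odd $q\ge3$.

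By Theorem~\ref{thm:measure}(b), the two-point correlation and the
mutual information of the field $w$ vanish at every nonzero separation
on all of these lattices. For $m\ge2$ the same holds for $y=Aw$ at
separations of more than two lattice steps. Both correlation lengths are
thus zero, and $\xi_\delta$ is the larger length.

Much more is true. A square of side $2^m$ meets each residue class once,
so $w$ is independent and uniform on it. Influence spreads by one site
per time step. Consequently the joint law of \emph{all} the variables in
a window of side $\ell$ and duration $t$ is exactly the same on the
three lattices, provided that $\ell+2t+2\le2^m$. No correlation function
of any order, and no algorithm applied to data from such a window, can
distinguish their values of $\xi_\delta$. The question in
\cite{Greenside} of whether $\xi_\delta$ is a local quantity therefore
has, in general, a negative answer.

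\section{Two Lattices Closer to the Miller--Huse Model}
\label{closer}

The solvable lattice differs from that of Miller and Huse in having both
flips and a steeper map. We now remove each difference in turn.

\subsection{A Continuous Map Without Flips}

\begin{theorem}\label{thm:noflip}
Let $p=0$ and $g=1/5$, and let $s\ge10$ be any real number. If $L=2^m$,
every orbit has $D=N$. For each of the other sizes in \eqref{eq:fifth},
there is a nonempty open set of initial conditions on which $D=r(L)$.
This set is mapped into a plane of dimension $r(L)$ after $4^m$ steps.
\end{theorem}

\begin{proof}
The bound \eqref{eq:sigma} holds along every orbit, and it gives the
first claim. For the second, it suffices to find an orbit that produces
the signs of Lemma~\ref{lem:graeffe} during its first $4^m$ steps and
avoids the corners of $Z$. Nearby orbits then have the same signs. On
them the $4^m$-step map is affine of rank $r(L)$, by
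Lemma~\ref{lem:values}, and \eqref{eq:sigma} gives $D=r(L)$.

The required signs have period $2^m$, and the dynamics preserves
configurations of this period. We may therefore look for the orbit on
the lattice of side $2^m$, which has $N'=4^m$ sites. There $\det B$ is
odd. The variable $v=sy$, regarded as a point of
$\mathbb T=(\R/4\Z)^{N'}$, evolves by
\[
  v\mapsto c\,B\,Z(v),\qquad c=s/5\ge2 .
\]

For a sign matrix $S$, let $C_S\subset\mathbb T$ be the open box in
which $v_x\in(-1,1)$ if $S_{xx}=1$ and $v_x\in(1,3)$ if $S_{xx}=-1$.
Then $cZ(C_S)=(-c,c)^{N'}$, which is dense in $\mathbb T$. The
nonsingular integer matrix $B$ maps $\mathbb T$ continuously onto
itself, so the image of $C_S$ under the dynamics is dense.

It follows that, for any nonempty open set $O$, the points of $C_S$ that
are mapped into $O$ form a nonempty open set. Induction backward in time
now gives an orbit that visits any prescribed finite sequence of boxes.
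Representing its initial point by $v\in(-1,3)^{N'}$, we obtain
$y^0=v/s$ in the interior of the cube.
\end{proof}

Nothing here depends on the lattice being two-dimensional. In $d$
dimensions, take $n=2d+1$ and $g=1/n$. Lemmas~\ref{lem:graeffe} and
\ref{lem:parity} hold with $4^m$ and $q^2$ replaced by $2^{dm}$ and
$q^d$, and again $r=N$ for $L=2^m$.

For $q=3$, the polynomial $\bar B$ vanishes exactly when the number $j$
of its arguments that differ from $1$ is odd. For $m\ge2$, the
corresponding coset contains a complex zero: multiply the arguments
equal to $1$ by $i$, and $(j-1)/2$ of the others by $-1$. Thus
$\nu=\bar\nu=(3^d-(-1)^d)/2$, and
\[
  \frac{r(3\cdot2^m)}{N}=\frac{1+(-3)^{-d}}{2}.
\]
The proofs of Theorems~\ref{thm:lyap}, \ref{thm:measure}(a) and
\ref{thm:noflip}, the last with $s\ge2n$, apply unchanged to these two
sequences of sizes. Extensivity therefore fails in every dimension.

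\subsection{The Miller--Huse Map With Rare Flips}

We return to two dimensions and set $s=3$. A \emph{residual} set is one
that contains a countable intersection of open dense sets.

\begin{theorem}\label{thm:MH}
Let $s=3$, and let $p>0$ be arbitrarily small. There are a number
$g_*>1/8$ and a residual set $\mathcal G\subset[1/8,1/4]$ such that, for
each of the following couplings, the stated conclusion holds almost
surely.
\begin{enumerate}
\item[(a)] If $g<1/8$, then $D=N$ for all large $L$.
\item[(b)] If $g=1/8$, then $D=N$ for all large odd $L$, whereas $D=0$
for $L=2^m$, $m\ge1$.
\item[(c)] If $g\in\mathcal G$, then $A$ is invertible for every $L$,
and $D=0$ for infinitely many $L$. If also $g<g_*$, then $D=N$ for
infinitely many $L$.
\item[(d)] If $g=1/5$, then $D\le5N/9$ for $L=3\cdot2^m$, $m\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f_L(g)=N^{-1}\log|\det A|$. Since $\Sigma_N=N(\log3+f_L(g))$, we
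have $D=N$ whenever $f_L(g)>-\log3$. The function $f_L$ is a Riemann sum
for the average $f(g)$ of $\log|1-g\kappa(k)|$ over $k$. Integrating
over $k_2$ by Jensen's formula gives, for $g>0$,
\[
  f(g)=\log g+\frac1\pi\int_0^\pi
  \arccosh\max\Bigl(1,\Bigl|\frac1{2g}-2+\cos k\Bigr|\Bigr)\,dk ,
\]
so $f$ is continuous. At $g=1/8$ the integrand is $\arccosh(2+\cos k)$.
Bounding the concave function $\arccosh$ below by its chords on $[1,2]$
and $[2,3]$ shows that the second term is at least
\[
  \arccosh2-\frac{2\arccosh2-\arccosh3}{\pi}>1.03>\log\frac83 .
\]
Hence $f>-\log3$ on some interval $[1/8,g_*)$.

(a) For $g<1/8$, the function $\log(1-g\kappa)$ is continuous and is at
least $\log(1-\kappa/8)$. So $f_L(g)\to f(g)\ge f(1/8)>-\log3$.

(b) Put $k'=k-(\pi,\pi)\in[-\pi,\pi]^2$, so that
$1-\kappa/8\ge|k'|^2/(2\pi^2)$. For odd $L$, the lattice wave vectors
have $|k'_i|\ge\pi/L$. Every point of the grid cell centered on $k'$
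then has norm at most $2|k'|$. The Riemann sums are thus dominated by an
integrable logarithm, and $f_L(1/8)\to f(1/8)$ along odd $L$.

For $L=2^m$, on the other hand, $\kappa(\pi,\pi)=8$ gives $\det A=0$.
Then $r(L)=0$ by Lemma~\ref{lem:graeffe}, and $M_t$ eventually vanishes
by \eqref{eq:minrank}.

(c) Let $L=2^m$, and divide time into blocks of $N=4^m$ steps. Each
block carries the word of Lemma~\ref{lem:graeffe} with conditional
probability at least $p^{N^2}$. By the strong law for bounded martingale
differences, the lower frequency of such blocks is almost surely at
least $p^{N^2}$. The tangent map of such a block is $3^N(\det A)I$, and
that of any other block has norm at most $3^N$. Therefore
\begin{equation}
  \Sigma_1\le\log3+p^{N^2}f_L(g). \label{eq:top}
\end{equation}

Let $O_m$ be the open set of $g\in[1/8,1/4]$ on which the right side of
\eqref{eq:top} is less than $-m$. For $g\in O_m$ all exponents are
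negative, so $D=0$. The set $O_m$ contains every coupling $1/\kappa(k)$
in $[1/8,1/4]$ with $k\in(2\pi/2^m)\Z^2$. These finite sets increase
with $m$ and have dense union. Thus $\bigcup_{m\ge m_0}O_m$ is open and
dense for every $m_0$, and a residual set of couplings lies in
infinitely many $O_m$.

Next let $J\subset(1/8,g_*)$ be an interval. The integral
$\int_J\log|1-g\kappa|\,dg$ is a continuous function of $\kappa\in[0,8]$,
so
\[
  \int_J f_L\,dg\longrightarrow\int_J f\,dg>-|J|\log3 .
\]
For all large $L$, the open set $O_L'=\{g:f_L(g)>-\log3\}$ therefore
meets $J$. Hence a residual subset of $(1/8,g_*)$ lies in infinitely
many $O_L'$. To obtain $\mathcal G$, we impose the first residual
condition everywhere and the second below $g_*$, and we discard the
countably many couplings at which $A$ is singular for some $L$.

(d) This follows from \eqref{eq:minrank} and \eqref{eq:fifth}.
\end{proof}

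Including the variables $\theta$ does not restore a limit in (b) or (c).
The dimension per site of the full system is $2$ along one sequence of
sizes. Along the other it tends to $1$, because $\Sigma_1<-m$ there.

The proofs of Theorems~\ref{thm:lyap} and \ref{thm:MH} use the flips
only through the sentence that follows \eqref{eq:tangent}. They apply
equally if $E_t\phi_s(y)$ is replaced by $Z(sy+\eta)$, where $\eta$ is
independent Gaussian noise of any positive variance.

\subsection{How Long Are the Transients?}

Simulations without flips give $\xi_\delta\approx1.16$ near $g=1/5$
\cite{Greenside}, while Theorem~\ref{thm:MH}(d) gives
$\xi_\delta\ge3/\sqrt5\approx1.34$ along a sequence of sizes as soon as
$p>0$. There is no conflict, since the theorem concerns infinite time.
At finite time, $\rank M_t\ge N-2Lt$, so no fraction of the rank is lost
if $L\to\infty$ first.

At $g=1/8$ we can say much more. For even $L$, the null space of $A$ is
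spanned by the checkerboard vector $\chi$. The rank then drops by one at
step $t$ if $S_t\chi\in\Ran M_t$, and is otherwise unchanged. Suppose
that $\Ran M_t$ has codimension $j$. A vector in it is determined by a
suitable set of $N-j$ coordinates, so the other $j$ signs of $S_t\chi$
are forced. This argument is due to Odlyzko \cite{Odlyzko}. The drop
thus has conditional probability at most $(1-p)^j$, and summing over the
steps gives
\[
  \Prob(\rank M_t<N-j)\le t\,(1-p)^j .
\]
The collapse in Theorem~\ref{thm:MH}(b) is therefore certain, but it
takes a time that is at least exponential in the volume. In this example
the long transient has an explicit cause: the tangent dynamics must wait
for a succession of ever rarer sign patterns.

\section{Conclusions}
\label{conclusions}

Homogeneity, nearest-neighbor coupling, mixing, and the absence of
spatial correlations do not together imply extensive chaos. Our solvable
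lattice has all of these properties, yet its dimension per site depends
on the odd part of $L$. The degrees of freedom that it loses are removed
by linear relations among widely separated sites, which no local
measurement detects. This confirms in an exact form that $\xi_\delta$ is
independent of the usual correlation lengths. It also shows that a
general theorem on extensivity needs a hypothesis that goes beyond local
statistics.

The examples rely on a slope of constant magnitude and on a coupling
whose Fourier symbol has a zero. They say nothing against extensivity in
fluids or in lattices of smooth maps. Several questions remain.
\begin{enumerate}
\item Does the collapse occur in the unperturbed Miller--Huse model,
with $s=3$ and $p=0$? We have proved it when either the slope is
increased or flips are added, but we do not know which sign patterns the
unperturbed model can produce.
\item Does the open set of Theorem~\ref{thm:noflip} extend to a set of
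full measure, as it does when flips are present?
\item The set $\mathcal G$ is large in the topological sense, but it may
have zero length. Does $D/N$ converge for almost every coupling?
\item How long does the loss of rank take at $g=1/5$, where the coupling
can have several null modes?
\end{enumerate}

\end{document}
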